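# On the Morse–Smale property of Laplace eigenfunctions in generic domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gradient flows of Laplace eigenfunctions in bounded domains of $\mathbb R^N$, $N\ge2$, under Dirichlet, Neumann or Robin conditions. We prove that, for a generic domain, every nonconstant eigenfunction is a Morse–Smale function. This answers a question of Anoop, Bobkov, Ghosh and Pochinka, and extends Uhlenbeck's theorem from critical points to the orbits joining them. The proof combines Melnikov's integral with unique continuation and passes through domains of limited smoothness. The result does not extend to orbits lying on a Neumann boundary. We also show that, for $N\ge3$, the effectless cut of the first Dirichlet eigenfunction fails to be a manifold for an open set of domains diffeomorphic to a spherical shell.

**Contents.** 1. Introduction. 2. On the admissible class of domains. 3. Proof of Theorem 1.1. 4. Singularities of the effectless cut. 5. Final remarks.

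## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain of class $C^3$, and let $h:\partial\Omega\to(-\infty,+\infty]$ be constant on each component of $\partial\Omega$. We study the problem
$$
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u+hu=0\ \text{ on }\partial\Omega, \tag{$\mathcal R$}
$$
where $\nu$ is the outer unit normal and $h=+\infty$ stands for the Dirichlet condition. Its form domain $\widetilde H^1(\Omega)$ consists of the $H^1$-functions vanishing where $h=+\infty$. The eigenvalues are denoted by $\lambda_1<\lambda_2\le\dots$. Eigenfunctions are taken real and normalized in $L^2(\Omega)$.

An eigenfunction $u$ generates the flow $\phi^t$ of the system
$$
\dot\gamma=-\nabla u(\gamma). \tag{1.1}
$$
For a nondegenerate critical point $p\in\Omega$, let $W^u_p$ and $W^s_p$ be the manifolds of points whose orbits stay in $\Omega$ and tend to $p$ as $t\to-\infty$ and $t\to+\infty$, respectively. We call $u$ *Morse–Smale in $\Omega$* if all its critical points in $\Omega$ are nondegenerate and
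$$
T_xW^u_p+T_xW^s_q=\mathbb R^N\quad\text{whenever }x\in W^u_p\cap W^s_q .
$$

Weinberger [20] used the flow (1.1) to cut a doubly connected membrane without changing its first eigenvalue, and Hersch [7] derived an isoperimetric inequality from this *effectless cut*. For higher eigenfunctions, the same flow defines the partition into Neumann domains [4, 9, 13]. The Morse–Smale condition is what gives such objects a tractable structure. In particular, it is assumed in the description of the higher-dimensional effectless cut by Anoop, Bobkov, Ghosh and Pochinka [3, Section 4].

Smale [18] proved that generic gradient flows have this property. For eigenfunctions, the known generic results depend on what is allowed to vary.

When the operator varies, Albert [2] and Uhlenbeck [19] obtained the Morse property for generic potentials and metrics. Recently, Agrachev, Da Ponte, Lerario and Testa [1] transferred all scale-invariant generic properties of smooth functions to the eigenfunctions of a generic metric. In [3, Proposition 4.5], the first eigenfunction of $(\mathcal R)$ with positive $h$ is approximated by Morse–Smale ground states of Schrödinger operators.

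When only the domain varies, eigenfunctions remain analytic solutions of the Helmholtz equation and cannot be modified locally. Generic simplicity of the spectrum is known from [14, 19, 6]. In the Dirichlet case, Uhlenbeck [19] proved the generic Morse property, and Payne and Zhao [17] described the generic boundary behavior. The authors of [3] note that they know of no such Morse theorem for other boundary conditions. They also ask whether all eigenfunctions are Morse–Smale in general position [3, Remark 5.3]. To our knowledge, for perturbations of the domain this was unknown even for the first Dirichlet eigenfunction in the plane.

Fix a bounded $C^\infty$-domain $\Omega_0$ and a parameter $h$ on $\partial\Omega_0$. For $m\in\{3,4,\dots,\infty\}$, let $\mathcal E^m$ be the set of $C^m$-embeddings $F:\overline{\Omega_0}\to\mathbb R^N$. It is open in $C^m(\overline{\Omega_0};\mathbb R^N)$ and hence is a Baire space. We pose $(\mathcal R)$ in $\Omega_F=F(\Omega_0)$ with the parameter $h\circ F^{-1}$, again denoted by $h$. Our main result is the following.

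**Theorem 1.1.** *Let $N\ge2$ and $m\in\{3,4,\dots,\infty\}$. For all $F$ in a residual subset of $\mathcal E^m$, every eigenvalue of $(\mathcal R)$ in $\Omega_F$ is simple, and every nonconstant eigenfunction is Morse–Smale in $\Omega_F$.*

In Section 2.2 we show that the conclusion can fail in $\overline{\Omega_F}$ for an open set of $F$.

Suppose now that $\Omega=\Omega_{\rm out}\setminus\overline{\Omega_{\rm in}}$ has two boundary components, $h>0$, and $u>0$ is the first eigenfunction. Let $G_+$ and $G_-$ be the sets of points of $\Omega$ whose forward orbits reach $\partial\Omega_{\rm in}$ and $\partial\Omega_{\rm out}$, respectively. Following [3], the effectless cut is
$$
E=\overline{G_+}\cap\overline{G_-}.
$$
Theorem 1.1 shows that the description of $E$ in [3, Section 4] applies to generic domains diffeomorphic to a shell. An example in which $E$ is not a manifold is given in [3, Proposition 4.4], but its function $u$ is not required to solve any equation. We prove that such singularities occur, stably, for true eigenfunctions.

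**Theorem 1.2.** *Let $N\ge3$, let $\Omega_0$ be a spherical shell, and let $h\equiv+\infty$. For all $F$ in a nonempty open subset of $\mathcal E^3$, the effectless cut of $\Omega_F$ is not a topological manifold.*

The proof of Theorem 1.1 follows the parametric transversality scheme of [18, 19]. A nontransversal orbit defines, through Melnikov's integral (see [16]), a dipole distribution supported on an arc. We must show that some variation of the boundary is detected by this distribution. By the duality argument of Lax [11] and Malgrange [12], this reduces to the nondegeneracy of a bilinear Hadamard form on the boundary.

For the Dirichlet condition, the nondegeneracy is immediate. For the other conditions, the vanishing of the form is only a transport equation along the boundary. We exclude its solutions by a growth argument in the Neumann case. In the Robin case, we first make the boundary slightly rough, so that a nonzero solution would force it to be smoother than it is.

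Section 2 introduces these rough domains and contains the counterexample on a Neumann boundary. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. Section 5 collects some remarks.

## 2. On the admissible class of domains

Fix an integer $m\ge3$. Choose a component $\Gamma_0$ of $\partial\Omega_0$ on which $h\ne0$; if $h\equiv0$, choose any component. We write $\Omega=\Omega_F$ and $\Gamma=F(\Gamma_0)$. The symbols $\nabla_\tau$ and $\operatorname{div}_\tau$ denote tangential operators, and $H=\operatorname{div}_\tau\nu$.

**Definition 2.1.** An embedding $F$ is *admissible* if it is of class $C^{m,1/2}$ and no nonempty open subset of $\Gamma$ is a hypersurface of class $C^{m+1}$.

Admissibility is preserved under composition with $C^\infty$-diffeomorphisms of $\mathbb R^N$. Moreover, every smooth embedding is a $C^m$-limit of admissible ones. Indeed, by Baire's theorem there is $g\in C^{m,1/2}(\Gamma)$ which is nowhere of class $C^{m+1}$, and it suffices to deform $\Gamma$ into the normal graph of $\varepsilon g$.

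We use two standard facts for admissible $F$. First, a solution of $(\mathcal R)$ near $\Gamma$ is of class $C^{m,1/2}$ up to $\Gamma$, by Schauder theory [5, Chapter 6]. Second, if a solution satisfies $w=\partial_\nu w=0$ on an open part of $\Gamma$, then it vanishes near that part, because its extension by zero is a weak, hence analytic, solution.

### 2.1. The Hadamard form

Let $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ and $\Phi_s=\mathrm{id}+sX$. Pulling back the energy and the $L^2$-product from $\Phi_s(\Omega)$, we obtain the forms
$$
\begin{aligned}
\mathfrak a_s(v,w)&=\int_\Omega (D\Phi_s^{-T}\nabla v)\cdot(D\Phi_s^{-T}\nabla w)\,J_s\,dx+\int_{\{h<\infty\}}hvw\,J_s|D\Phi_s^{-T}\nu|\,d\sigma,\\
\mathfrak b_s(v,w)&=\int_\Omega vw\,J_s\,dx
\end{aligned}
$$
on $\widetilde H^1(\Omega)$, where $J_s=\det D\Phi_s$. They depend analytically on small $s$. For fixed $\lambda$, the derivative of $\mathfrak a_s-\lambda\mathfrak b_s$ at $s=0$ is
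$$
Q_X(v,w)=\int_\Omega S:DX\,dx+\int_{\{h<\infty\}}hvw\operatorname{div}_\tau X\,d\sigma,
$$
where
$$
S=(\nabla v\cdot\nabla w-\lambda vw)I-\nabla v\otimes\nabla w-\nabla w\otimes\nabla v .
$$
On $\Gamma$, we define
$$
\mathcal H(v,w)=
\begin{cases}
-\partial_\nu v\,\partial_\nu w,& h=+\infty,\\
\nabla_\tau v\cdot\nabla_\tau w-(\lambda+h^2-hH)\,vw,& h<+\infty .
\end{cases}
$$
The next lemma is the classical Hadamard formula, cf. [6].

**Lemma 2.2.** *Let $F$ be admissible and let $X$ vanish near $\partial\Omega\setminus\Gamma$. If $v,w$ satisfy $(\mathcal R)$ in a neighborhood of $\overline\Omega\cap\operatorname{supp}X$ in $\overline\Omega$, then*
$$
Q_X(v,w)=\int_\Gamma\mathcal H(v,w)\,X\cdot\nu\,d\sigma .
$$

*Proof.* The equations for $v$ and $w$ give $\operatorname{div}S=0$, so the volume integral equals $\int_\Gamma S\nu\cdot X\,d\sigma$. If $h=+\infty$, both gradients are normal to $\Gamma$, and the formula follows. If $h<+\infty$, the boundary conditions give
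$$
S\nu\cdot X=\big(\nabla_\tau v\cdot\nabla_\tau w-(\lambda+h^2)vw\big)X\cdot\nu+hX\cdot\nabla_\tau(vw).
$$
It remains to use $\int_\Gamma\operatorname{div}_\tau(vwX)\,d\sigma=\int_\Gamma Hvw\,X\cdot\nu\,d\sigma$. ∎

**Lemma 2.3.** *Let $F$ be admissible and let $u$ be a nonconstant eigenfunction with eigenvalue $\lambda$. Let $w$ satisfy $(\mathcal R)$ near $\Gamma$ with the same $\lambda$. If $\mathcal H(u,w)=0$ on $\Gamma$, then $w=0$ near $\Gamma$.*

*Proof.* The Cauchy data of $u$ do not vanish on any open part of $\Gamma$. It suffices to prove that those of $w$ vanish on $\Gamma$.

**Case 1:** $h=+\infty$ on $\Gamma$. Then $\partial_\nu u\ne0$ on a dense subset of $\Gamma$, so $\partial_\nu w=0$.

**Case 2:** $h$ is finite and nonzero on $\Gamma$. On the open set $\{uw\ne0\}\subset\Gamma$ we have
$$
hH=\lambda+h^2-\frac{\nabla_\tau u\cdot\nabla_\tau w}{uw}\in C^{m-1,1/2}.
$$
Write this part of $\Gamma$ locally as the graph of a function $g\in C^{m,1/2}$. The prescribed mean curvature equation is a linear elliptic equation for $g$, with coefficients and right-hand side in $C^{m-1,1/2}$. Hence $g\in C^{m+1,1/2}$ by [5, Theorem 6.17]. Admissibility forces the set $\{uw\neq0\}$ to be empty. Since $u\ne0$ on a dense subset of $\Gamma$, we get $w=0$ on $\Gamma$, and then $\partial_\nu w=0$.

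**Case 3:** $h\equiv0$. Then $\lambda>0$ and $\nabla_\tau u\cdot\nabla_\tau w=\lambda uw$. Along the flow of the field $u\nabla_\tau u$ on the closed manifold $\Gamma$,
$$
\frac{d}{dt}u^2\ge0,\qquad \frac{d}{dt}w=\lambda u^2w .
$$
If $uw\ne0$ at the initial point, then $|w|$ grows exponentially, which is impossible. Thus $uw=0$ on $\Gamma$, and we conclude as in Case 2. ∎

### 2.2. Counterexample on a Neumann boundary

A Neumann boundary is invariant under (1.1). It can therefore carry persistent nontransversal connections, of the kind called boundary-obstructed in [10].

**Proposition 2.4.** *Let $\Omega_0=\{\alpha<|x|<\beta\}$ and $h\equiv0$. If $F$ is close to the identity in $\mathcal E^3$, then every eigenfunction corresponding to $\lambda_2(\Omega_F)$ has two nondegenerate critical points on the inner boundary whose invariant manifolds intersect nontransversally.*

*Proof.* We separate variables in $\Omega_0$. The lowest eigenvalue of angular degree $l\ge1$ increases with $l$. The derivative of a nonconstant radial eigenfunction solves the equation of degree one with Dirichlet conditions. Hence the eigenfunctions for $\lambda_2$ are exactly
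$$
f(|x|)\,\frac{e\cdot x}{|x|},\qquad |e|=1,
$$
with a fixed $f>0$. The constant test function in the problem of degree one gives $\lambda_2<(N-1)/\alpha^2$. Since $f'(\alpha)=0$,
$$
f''(\alpha)=\Big(\frac{N-1}{\alpha^2}-\lambda_2\Big)f(\alpha)>0 .
$$

Let $u$ be an eigenfunction for $\lambda_2(\Omega_F)$. By Schauder estimates, $u\circ F$ is close in $C^2(\overline{\Omega_0})$ to one of the above functions. So the restriction of $u$ to the inner boundary $\Gamma$ has exactly two critical points, a nondegenerate maximum $p$ and a nondegenerate minimum $q$. Moreover,
$$
D^2u(p)(\nu,\nu)>0>D^2u(q)(\nu,\nu).
$$
By the Neumann condition, $p$ and $q$ are critical points of $u$, and $\nu$ is an eigenvector of the Hessian at both of them. Consequently, $W^u_p=\Gamma\setminus\{q\}$ and $W^s_q=\Gamma\setminus\{p\}$. These hypersurfaces share their tangent spaces along their intersection. ∎

## 3. Proof of Theorem 1.1

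We fix an index $k$, with $k\ge2$ if $h\equiv0$. In Section 3.1 we express the conclusion through countably many open conditions. Section 3.2 describes the effect of a boundary variation inside the domain. In Section 3.3 we prove that the open conditions are dense.

### 3.1. Reduction to open conditions

Together with an orbit $\gamma$ of (1.1), we consider the equations
$$
\dot\xi=-D^2u(\gamma)\,\xi, \tag{3.1}
$$
$$
\dot\eta=D^2u(\gamma)\,\eta. \tag{3.2}
$$
The product $\xi\cdot\eta$ is constant, and $\dot\gamma$ solves (3.1). We recall the following consequence of exponential dichotomy, see [16].

**Lemma 3.1.** *Let $\gamma$ join nondegenerate critical points $p$ and $q$. A solution of (3.2) is bounded on $\mathbb R$ if and only if*
$$
\eta(0)\perp T_{\gamma(0)}W^u_p+T_{\gamma(0)}W^s_q .
$$
*Such solutions, as well as $\dot\gamma$, decay exponentially as $|t|\to\infty$.*

Let $\mathcal S\subset\mathcal E^3$ be the set of $F$ for which $\lambda_k(\Omega_F)$ is simple. For $F\in\mathcal S$, let $u$ be the corresponding eigenfunction. Its sign will play no role. For $j\in\mathbb N$, put
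$$
K_j(F)=\{x\in\Omega_F:\operatorname{dist}(x,\partial\Omega_F)\ge1/j\}.
$$
An orbit $\gamma:\mathbb R\to K_j(F)$ is *of type $j$* if
$$
|\dot\gamma(0)|\ge1/j\qquad\text{and}\qquad|\dot\gamma(t)|\le je^{-|t|/j}\ \text{ for all }t .
$$
We define two subsets of $\mathcal S$:

- $\mathcal M_j$ consists of those $F\in\mathcal S$ for which all critical points of $u$ in $K_j(F)$ are nondegenerate.
- $\mathcal O_j$ consists of those $F\in\mathcal M_j$ for which no orbit of type $j$ admits a solution of (3.2) with $|\eta(0)|=1$ and $\sup|\eta|\le j$.

**Lemma 3.2.** *The sets $\mathcal S$, $\mathcal M_j$, $\mathcal O_j$ are open in $\mathcal E^3$. If $F\in\bigcap_j\mathcal O_j$, then $u$ is Morse–Smale in $\Omega_F$.*

*Proof.* Let $F_n\to F$ in $\mathcal E^3$. The forms pulled back to $\Omega_0$ converge in norm, so the eigenvalues converge and $\mathcal S$ is open. If $F\in\mathcal S$, the eigenfunctions converge up to sign, and by interior estimates they do so in $C^\infty_{\rm loc}(\Omega_F)$.

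The sets $K_j(F_n)$ accumulate only on $K_j(F)$. Degenerate critical points in $K_j(F_n)$ therefore subconverge to a degenerate critical point in $K_j(F)$. By the Arzelà–Ascoli theorem, the pairs $(\gamma,\eta)$ excluded in the definition of $\mathcal O_j$ pass to the limit as well. This proves openness.

Let $F\in\bigcap_j\mathcal O_j$. Then $u$ is a Morse function in $\Omega_F$. A nontransversal intersection would lie on a nonconstant orbit with compact closure in $\Omega_F$. By Lemma 3.1, it would produce an excluded pair for all large $j$. ∎

### 3.2. Variation of the eigenfunction

Let $F\in\mathcal S$ be admissible, and let $(\lambda,u)$ be the $k$-th eigenpair. Given fields $X_1,\dots,X_d\in C_c^\infty(\mathbb R^N;\mathbb R^N)$, put
$$
\Phi_s=\mathrm{id}+\sum_{i=1}^d s_iX_i,\qquad s\in\mathbb R^d .
$$
Let $(\lambda_s,u_s)$ be the $k$-th eigenpair in $\Phi_s(\Omega)$. By the implicit function theorem, $(\lambda_s,u_s\circ\Phi_s)$ is a smooth function of small $s$ with values in $\mathbb R\times\widetilde H^1(\Omega)$. On any open subset of $\Omega$ where all $X_i$ vanish, we have $u_s\circ\Phi_s=u_s$. There $(s,x)\mapsto u_s(x)$ is of class $C^\infty$, by interior estimates.

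For a single field $X$, let $(\dot\lambda,\dot u_X)$ be the derivative of $(\lambda_s,u_s\circ\Phi_s)$ at $s=0$. Differentiating the weak formulation gives
$$
(\mathfrak a_0-\lambda\mathfrak b_0)(\dot u_X,\zeta)=-Q_X(u,\zeta)+\dot\lambda\int_\Omega u\zeta\,dx,\qquad\zeta\in\widetilde H^1(\Omega). \tag{3.3}
$$

The following lemma is the main step.

**Lemma 3.3.** *Let $K\subset\Omega$ be a compact set of measure zero such that $\Omega\setminus K$ is connected. Let $\mu$ be a finite $\mathbb R^N$-valued measure on $K$, and put $T(v)=\int\nabla v\cdot d\mu$. Assume that $T(u)=0$ and that $T$ is not the zero distribution. Then every neighborhood of $\Gamma$ contains the support of a field $X$ such that $T(\dot u_X)\ne0$.*

*Proof.* Let $\Psi$ be a real fundamental solution of $-\Delta-\lambda$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K$, and put $w_0=\chi\,(\Psi*T)$. Since $\nabla\Psi\in L^1_{\rm loc}$, we have $w_0\in L^1(\Omega)$. Moreover,
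$$
(-\Delta-\lambda)w_0=T+f,\qquad f\in C_c^\infty(\Omega\setminus K). \tag{3.4}
$$
Testing (3.4) with $u$ gives $\int fu\,dx=0$. As $\lambda$ is simple, the Fredholm alternative provides $w_1\in\widetilde H^1(\Omega)$ such that
$$
(\mathfrak a_0-\lambda\mathfrak b_0)(w_1,\zeta)=-\int_\Omega f\zeta\,dx\quad\text{for all }\zeta\in\widetilde H^1(\Omega).
$$
Adding a multiple of $u$ to $w_1$, we may assume that $w=w_0+w_1$ satisfies $\int wu\,dx=0$. Then $w\in L^1(\Omega)$, $(-\Delta-\lambda)w=T$, and $w$ satisfies $(\mathcal R)$ near $\Gamma$.

Let $X$ be supported in the given neighborhood of $\Gamma$, away from $\operatorname{supp}\chi$ and from $\partial\Omega\setminus\Gamma$. By (3.3), $(-\Delta-\lambda)\dot u_X=\dot\lambda u$ near $\operatorname{supp}\chi$. Testing (3.4) with $\dot u_X$, and taking $\zeta=w_1$ in (3.3), we obtain
$$
T(\dot u_X)+\int f\dot u_X\,dx=\dot\lambda\int w_0u\,dx,
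$$
$$
-\int f\dot u_X\,dx=-Q_X(u,w_1)+\dot\lambda\int w_1u\,dx .
$$
We add these identities and apply Lemma 2.2, noting that $w_1=w$ near $\operatorname{supp}X$:
$$
T(\dot u_X)=-\int_\Gamma\mathcal H(u,w)\,X\cdot\nu\,d\sigma .
$$

Suppose that this vanishes for all such $X$. Then $\mathcal H(u,w)=0$ on $\Gamma$, and $w=0$ near $\Gamma$ by Lemma 2.3. Since $w$ is analytic in the connected set $\Omega\setminus K$, it vanishes there. Thus $w=0$ almost everywhere, and $T=0$, a contradiction. ∎

### 3.3. Approximation by Morse–Smale eigenfunctions

We say that $F$ *can be moved into* a set $\mathcal O$ if $\Phi\circ F\in\mathcal O$ for some smooth diffeomorphisms $\Phi$ of $\mathbb R^N$ arbitrarily close to the identity in $C^{m+1}$. Such moves preserve admissibility and can be composed.

**Lemma 3.4.** *Every admissible $F$ can be moved into $\mathcal S$.*

*Proof.* Let $\lambda_k$ have multiplicity $r\ge2$, with an orthonormal basis $v_1,\dots,v_r$ of eigenfunctions. They are nonconstant. By Lemmas 2.2 and 2.3, there is $X$ with $Q_X(v_1,v_2)\ne0$.

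Under the deformation $\mathrm{id}+sX$, the eigenvalue splits into $r$ analytic branches. Their derivatives at $s=0$ are the eigenvalues of the matrix $(Q_X(v_i,v_l))$, see [8, Chapter VII]. This matrix is not scalar, so the multiplicity of $\lambda_k$ is less than $r$ for small $s\neq0$. We repeat this finitely many times. ∎

In the next two proofs, we put
$$
U=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>1/(2j)\},
$$
and all fields are supported in the $1/(4j)$-neighborhood of $\Gamma$. They vanish near $\overline U$, and $K_j(\Phi_s\circ F)\subset U$ for small $s$.

**Lemma 3.5.** *Every admissible $F\in\mathcal S$ can be moved into $\mathcal M_j$.*

*Proof.* Let $x\in\overline U$ be a critical point of $u$ and let $|e|=1$. Lemma 3.3 with $\mu=e\,\delta_x$ gives $X$ such that $e\cdot\nabla\dot u_X(x)\ne0$. The set of such pairs $(x,e)$ is compact. Hence there are $X_1,\dots,X_d$ such that the vectors $\nabla\dot u_{X_i}(x)$ span $\mathbb R^N$ at every critical point $x\in\overline U$.

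For small $\delta$, zero is then a regular value of $(s,x)\mapsto\nabla u_s(x)$ on $\{|s|<\delta\}\times U$. By the parametric Sard theorem, $u_s$ is a Morse function in $U$ for almost every such $s$. ∎

**Proposition 3.6.** *Every admissible $F\in\mathcal M_{2j}$ can be moved into $\mathcal O_j$.*

*Proof.* Given a family $\Phi_s$, let $\mathcal P_s$ be the set of pairs $(\gamma,\eta)$ in which $\gamma$ is an orbit of type $j$ for $u_s$, and $\eta$ is any bounded solution of (3.2) for $u_s$ with $|\eta(0)|=1$. The set $\mathcal P_0$ does not depend on the family.

**Step 1: uniform decay.** We claim that there are $C,c>0$ such that
$$
|\eta(t)|\le Ce^{-c|t|}\quad\text{for all }(\gamma,\eta)\in\mathcal P_s\text{ and all small }s. \tag{3.5}
$$
Put $B(t)=D^2u_s(\gamma(t))$. The critical points of $u$ in $\overline U$ are nondegenerate, and $|\nabla u_s(\gamma(t))|=|\dot\gamma(t)|\le je^{-|t|/j}$. Hence there are $\kappa,t_0>0$, independent of the pair and of small $s$, such that
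$$
|B(t)z|\ge\kappa|z|\ \text{ for all }z,\qquad\|\dot B(t)\|\le\kappa^2,\qquad\text{if }|t|\ge t_0 .
$$
For these $t$, the function $y=|\eta|^2$ satisfies
$$
\ddot y=4|B\eta|^2+2\eta\cdot\dot B\eta\ge2\kappa^2y .
$$
Since $y$ is bounded, the maximum principle gives $y(t)\le y(\pm t_0)e^{-\sqrt2\kappa(|t|-t_0)}$ for $\pm t\geq t_0$. Gronwall's inequality bounds $y$ on $[-t_0,t_0]$, and (3.5) follows.

Consequently, if $s_n\to0$, any sequence of pairs from $\mathcal P_{s_n}$ has a subsequence converging locally uniformly to a pair in $\mathcal P_0$. In particular, $\mathcal P_0$ is compact.

**Step 2: the Melnikov integral.** Let $(\gamma,\eta)\in\mathcal P_0$, and put
$$
T(v)=\int_{\mathbb R}\eta(t)\cdot\nabla v(\gamma(t))\,dt,\qquad K=\overline{\gamma(\mathbb R)} .
$$
We verify the assumptions of Lemma 3.3. By (3.5), $T$ comes from a finite vector measure on $K$.

The orbit has finite length and $u$ strictly decreases along it. So $K$ is a simple arc of measure zero. An arc does not separate $\mathbb R^N$, and the Mayer–Vietoris sequence of $\mathbb R^N=\Omega\cup(\mathbb R^N\setminus K)$ shows that $\Omega\setminus K$ is connected.

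The constant $\eta\cdot\dot\gamma$ tends to zero as $|t|\to\infty$. Hence $\eta\perp\dot\gamma$, and $T(u)=0$.

Finally, $K$ is a smooth embedded curve near $\gamma(0)$, and $\eta$ is a nonzero normal field along it. Thus there is $v\in C_c^\infty(\Omega)$ with $v=0$ on $K$ and $\nabla v(\gamma(t))=\rho(t)\eta(t)$, where $\rho\ge0$ is a bump function at $t=0$. For this $v$ we have $T(v)>0$.

Lemma 3.3 now gives $X$ with $T(\dot u_X)\ne0$. By (3.5), this condition is open in $\mathcal P_0$. By compactness, finitely many fields $X_1,\dots,X_d$ serve all pairs in $\mathcal P_0$. We fix the corresponding family $\Phi_s$. By Step 1 and dominated convergence, there is $\delta>0$ such that
$$
\Big(\int_{\mathbb R}\eta\cdot\nabla\partial_{s_i}u_s(\gamma)\,dt\Big)_{i=1}^d\ne0\quad\text{for all }(\gamma,\eta)\in\mathcal P_s,\ |s|<\delta. \tag{3.6}
$$

**Step 3: transversality in the family.** We decrease $\delta$ so that $\Phi_s\circ F\in\mathcal M_j$ for $|s|<\delta$, and so that every critical point of $u_s$ in $K_j(\Phi_s\circ F)$ is the smooth continuation $p(s)$ of one of the finitely many critical points $p\in U$ of $u$. For two such points $p,q$, let
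$$
\mathbf W^u=\{(s,x):x\in W^u_{p(s)}\},\qquad\mathbf W^s=\{(s,x):x\in W^s_{q(s)}\},
$$
where the invariant manifolds refer to the flow of $u_s$ in $U$.

By the stable manifold theorem with parameters, these are smooth injectively immersed manifolds which project submersively onto $\{|s|<\delta\}$. At $(s,\gamma(0))$, the tangent space of $\mathbf W^s$ consists of the vectors $(\sigma,\xi(0))$, where $\xi$ is bounded on $[0,\infty)$ and solves
$$
\dot\xi=-D^2u_s(\gamma)\xi-\nabla v_\sigma(\gamma),\qquad v_\sigma=\sum_i\sigma_i\,\partial_{s_i}u_s . \tag{3.7}
$$
The same holds for $\mathbf W^u$, with $(-\infty,0]$ in place of $[0,\infty)$.

Let $\gamma$ be an orbit of type $j$ from $p(s)$ to $q(s)$. We claim that $\mathbf W^u$ and $\mathbf W^s$ are transversal at $(s,\gamma(0))$. Suppose that $(b,\eta_0)\in\mathbb R^d\times\mathbb R^N$ is orthogonal to both tangent spaces. Taking $\sigma=0$ and using Lemma 3.1, we see that $\eta_0$ extends to a decaying solution $\eta$ of (3.2).

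For arbitrary $\sigma$, let $\xi^+$ and $\xi^-$ be solutions of (3.7) that are bounded on the positive and negative half-line, respectively. Since $\frac{d}{dt}(\eta\cdot\xi^\pm)=-\eta\cdot\nabla v_\sigma(\gamma)$,
$$
\int_{\mathbb R}\eta\cdot\nabla v_\sigma(\gamma)\,dt=\eta_0\cdot\xi^+(0)-\eta_0\cdot\xi^-(0)=-b\cdot\sigma+b\cdot\sigma=0 .
$$
By (3.6), $\eta_0=0$. Then $b=0$, and the claim follows.

**Step 4: Sard's theorem.** The points at which $\mathbf W^u$ and $\mathbf W^s$ meet transversally form a second countable smooth manifold $Y_{p,q}$. Almost every $s$ is a regular value of all the finitely many projections $Y_{p,q}\to\mathbb R^d$. Fix such an $s$.

If $(s,x)\in Y_{p,q}$, then $W^u_{p(s)}$ and $W^s_{q(s)}$ are transversal at $x$. Indeed, any vector $(0,z)$ is a difference $(\sigma,\xi^-)-(\sigma,\xi^+)$ of vectors tangent to $\mathbf W^u$ and $\mathbf W^s$. Subtracting from both a tangent vector of $Y_{p,q}$ lying over $\sigma$, we may take $\sigma=0$.

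Every orbit of type $j$ for $u_s$ joins two of the continued critical points. By Step 3, it is therefore a transversal connection. By Lemma 3.1, it carries no nonzero bounded solution of (3.2). Thus $\Phi_s\circ F\in\mathcal O_j$, and $s$ can be taken arbitrarily small. ∎

*Proof of Theorem 1.1.* Let $m$ be finite and $F\in\mathcal E^m$. We approximate $F$ in $C^m$ by a smooth embedding, and then by an admissible one. By Lemmas 3.4, 3.5 and Proposition 3.6, the latter can be moved successively into $\mathcal S$, $\mathcal M_{2j}$ and $\mathcal O_j$. Since $\mathcal O_j$ is open in $\mathcal E^3$, we may smooth the resulting embedding without leaving $\mathcal O_j$.

Thus the smooth elements of $\mathcal O_j$ are dense in $\mathcal E^m$ for every finite $m\ge3$, and hence also in $\mathcal E^\infty$. So $\mathcal O_j\cap\mathcal E^m$ is open and dense in $\mathcal E^m$ in all cases. We intersect these sets over all $j$ and $k$ and apply Lemma 3.2. If $h\equiv0$, the omitted eigenvalue $\lambda_1=0$ is simple and its eigenfunction is constant. ∎

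## 4. Singularities of the effectless cut

In this section, $\Omega=\Omega_{\rm out}\setminus\overline{\Omega_{\rm in}}$, $h>0$, and $u>0$ is the first eigenfunction. Hopf's lemma gives $\partial_\nu u<0$ on $\partial\Omega$, so the sets $G_\pm$ are open and disjoint. Their closures are invariant under the flow in $\Omega$.

We first use Liouville's formula, as is done for gradient basins in [15].

**Lemma 4.1.** *The set $Z=\Omega\setminus(G_+\cup G_-)$ has measure zero. In particular, $\overline{G_+}\cup\overline{G_-}=\overline\Omega$, and $E$ has empty interior.*

*Proof.* The injective map $\phi^1$ is defined near $Z$ and maps $Z$ into itself. Since $\operatorname{div}(-\nabla u)=\lambda_1u>0$, its Jacobian is greater than $1$. If $|Z|>0$, we would get $|Z|\ge|\phi^1(Z)|>|Z|$. Finally, $E\subset Z$. ∎

Let $B_r$ be the ball of radius $r$ centered at the origin. By its *poles* and *equator* we mean the points $\pm re_N$ and the set $\partial B_r\cap\{x_N=0\}$.

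**Lemma 4.2.** *Assume that $\overline{B_r}\subset\Omega$, that $D^2u<0$ in $\overline{B_r}$, and that $x\cdot\nabla u<0$ on $\partial B_r$. If the poles do not belong to $\overline{G_-}$ and the equator does not meet $\overline{G_+}$, then $E$ is not a topological manifold.*

*Proof.* The function $u$ has a unique critical point $p$ in $B_r$, and $(y,t)\mapsto\phi^{-t}(y)$ is a homeomorphism of $\partial B_r\times(0,\infty)$ onto $B_r\setminus\{p\}$. By Lemma 4.1, the poles lie in $\overline{G_+}$ and the equator lies in $\overline{G_-}$. Hence $p\in E$, and $E\cap B_r$ is a cone with vertex $p$. In particular, it is connected.

The set $B_r\setminus E$ is the disjoint union of the nonempty open sets $B_r\setminus\overline{G_+}$ and $B_r\setminus\overline{G_-}$. The second is homeomorphic to $(\partial B_r\setminus\overline{G_-})\times(0,\infty)$. It is disconnected, because the equator separates the poles. Thus $B_r\setminus E$ has at least three components.

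By Alexander duality,
$$
\widetilde H_0(B_r\setminus E;\mathbb Z_2)\cong H_c^{N-1}(E\cap B_r;\mathbb Z_2).
$$
If $E$ were a manifold, its dimension would be at most $N-1$, by Lemma 4.1. The group on the right would then have dimension at most one, so there would be at most two components. ∎

*Proof of Theorem 1.2.* We use the following standard stability property. Let $D$ be a smooth bounded domain, and let $D_n\supset D$ be uniformly bounded domains with $|D_n\setminus D|\to0$. Then the positive first Dirichlet eigenfunctions of $D_n$ converge to that of $D$. Indeed, any weak $H^1$-limit vanishes almost everywhere outside $D$ and is a minimizer in $H^1_0(D)$. By elliptic estimates, the convergence holds in $C^2$ on compact subsets of $D$. It also holds up to any part of $\partial D$ near which $D_n=D$.

**Step 1: a ball with a hollow handle.** Let $u_0$ be the first eigenfunction of $B_1$. Its orbits are radii. Fix $r$ so small that $u_0$ satisfies the two derivative conditions of Lemma 4.2.

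Join the poles of $B_1$ by a simple planar arc outside $B_1$. Let $\Omega_{\rm in}$ be a smooth tube around this arc, whose closure is diffeomorphic to a closed ball and meets $\overline{B_1}$ exactly in two small polar caps. Attach to $B_1$ a smooth $1$-handle which contains $\overline{\Omega_{\rm in}}$ and lies in its $\varepsilon$-neighborhood. Call the result $\Omega'_{\rm out}$, and put
$$
\Omega'=\Omega'_{\rm out}\setminus\overline{\Omega_{\rm in}} .
$$

Then $\Omega'\supset B_1$, and $|\Omega'\setminus B_1|\to0$ as $\varepsilon\to0$. Moreover, $\Omega'$ coincides with $B_1$ in fixed neighborhoods of the poles and the equator of $B_1$. Near the poles its boundary belongs to $\partial\Omega_{\rm in}$, and near the equator it belongs to $\partial\Omega'_{\rm out}$.

Fix $\varepsilon$ small, and let $u'$ be the first eigenfunction of $\Omega'$. By stability, $u'$ satisfies the derivative conditions on $\overline{B_r}$. Its orbits from the poles of $B_r$ reach $\partial\Omega_{\rm in}$, and its orbits from the equator of $B_r$ reach $\partial\Omega'_{\rm out}$.

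Choose a compact hypersurface $\Sigma\subset\Omega'$ separating the two boundary components, and put $c=\frac12\min_\Sigma u'>0$. Then $u'$ has the following properties:

(a) $u'>c$ on $\Sigma$.

(b) The orbit from each pole of $B_r$ reaches an interior point on the inner side of $\Sigma$ at which $u'<c$.

(c) The orbit from each point of the equator of $B_r$ reaches an interior point on the outer side of $\Sigma$ at which $u'<c$.

By compactness of the equator, these properties involve only a compact subset of $\Omega'$. They persist under $C^2$-small changes of the function on a neighborhood of that subset, and under small changes of the initial points.

**Step 2: cancellation of the handle.** The planar region between the arc and $B_1$ provides a disc spanning the handle. Attach to $\Omega'_{\rm out}$ a thin $2$-handle along this disc. Since $N\ge3$, its volume can be made arbitrarily small. The two handles cancel, so we obtain a smooth domain $\Omega_{\rm out}$ whose closure is diffeomorphic to a closed ball. By the disc theorem, the closure of $\Omega=\Omega_{\rm out}\setminus\overline{\Omega_{\rm in}}$ is diffeomorphic to a closed shell.

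If the $2$-handle is thin enough, the first eigenfunction $u$ of $\Omega$ satisfies (a)–(c) and the derivative conditions. The same is true for all domains sufficiently close to $\Omega$ in $\mathcal E^3$.

An orbit which has reached a level below $c$ can no longer cross $\Sigma$, by (a). Hence (b) implies that no orbit starting near a pole of $B_r$ reaches $\partial\Omega_{\rm out}$. Likewise, (c) implies that no orbit starting near the equator reaches $\partial\Omega_{\rm in}$. Lemma 4.2 completes the proof. ∎

## 5. Final remarks

**Remark 5.1.** Cases 1 and 2 of Lemma 2.3 are local. Hence the perturbations in Section 3 can be confined to a neighborhood of any open piece of the boundary on which $h\ne0$. In the Neumann case, our argument uses a whole boundary component.

**Remark 5.2.** Theorem 1.1 concerns critical points and orbits inside the domain. For the first eigenfunction with $h>0$, this is no restriction, since the gradient is transversal to the boundary. For higher eigenfunctions, we make no claim about boundary critical points. We do not know whether, in a generic Neumann domain, all nontransversal connections are boundary-obstructed as in Proposition 2.4.

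**Remark 5.3.** Lemma 4.1 requires no assumption on critical points. It supplies the measure-zero statement left open in [3, Remark 3.7], so the auxiliary potentials can be omitted from the proof of the Hersch–Weinberger inequality given there. The present paper does not address the convexity assumptions in that inequality.
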